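\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Rm}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[Tangent maps of biharmonic maps]{Uniqueness and nonuniqueness of tangent maps for biharmonic maps into analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Yin proved that a tangent map of a minimizing extrinsic biharmonic map into a compact analytic manifold is unique if it is smooth away from the origin. We extend this to strong tangent maps of stationary maps, with a rate of convergence. We then show that the smoothness assumption cannot be removed: in every dimension $m\geq 20$ there is a minimizing biharmonic map into a compact analytic manifold with a circle of tangent maps at one point.
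\end{abstract}
\maketitle

\section{Introduction}
In this paper, we ask whether analyticity of the target forces the tangent maps of a biharmonic map to be unique. Let $B\subset\Real^m$ $(m\geq5)$ be the unit ball and $N$ a closed submanifold of a Euclidean space. A map $u\in W^{2,2}(B,N)$ is (extrinsic) biharmonic if it is critical for
\[
E(u)=\int_B|\triangle u|^2dx
\]
under variations in the target. It is stationary if it is also critical under variations of the domain. It is minimizing if $E(u)\le E(v)$ for all $v\in W^{2,2}(B,N)$ with $v-u\in W_0^{2,2}$. A tangent map at $0$ is a limit of $u(r_i\,\cdot)$ with $r_i\to0$.

The partial regularity theory is due to Chang, Wang and Yang \cite{CWY}, Wang \cite{Wang} and Struwe \cite{Struwe}. Scheven \cite{Scheven} showed that minimizers converge to their tangent maps strongly in $W^{2,2}_{loc}$. Adapting the method of Simon \cite{Simon}, Chen and Yin \cite{CY} proved that if $N$ is analytic, $u$ is minimizing and one tangent map is smooth on $\Real^m\setminus\{0\}$, then there is no other tangent map. In view of Scheven's result, our first theorem contains theirs.

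\begin{thm}\label{thm:unique}
Let $N$ be analytic and let $u:B\to N$ be a stationary biharmonic map. Suppose that for some $r_i\to0$ and some smooth $\varphi:S^{m-1}\to N$, the maps $u(r_ix)$ converge to $\varphi(x/|x|)$ strongly in $W^{2,2}(B\setminus B_{1/2})$. Then $u$ is smooth in a punctured neighborhood of $0$, and there is $\gamma>0$ such that
\[
\norm{u(r\,\cdot)-\varphi}_{C^k(S^{m-1})}\le C_k|\log r|^{-\gamma}
\]
for all $k$ and all small $r$.
\end{thm}

The statement one would most like is that tangent maps of minimizers into analytic targets are always unique. For harmonic maps, the problem is open when the tangent map has a nonisolated singularity; see the discussion in \cite{CP}. The examples of nonuniqueness due to White \cite{White} and, for minimizers, to Hirsch \cite{Hirsch} have targets that are smooth but not analytic. Our main result is that for biharmonic maps the statement is false.

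\begin{thm}\label{thm:main}
There is a closed real-analytic submanifold $N$ of a Euclidean space with the following property. For every $m\ge20$, there is a map $u\in W^{2,2}(B,N)$ which is the unique minimizer of $E$ for its boundary data, and whose tangent maps at $0$ form a circle.
\end{thm}

These tangent maps are singular along two subspaces of codimension $10$, and so is $u$. We do not determine the least dimension in which nonuniqueness occurs.

We explain the idea. With $t=-\log|x|$, the slow motion of $u$ near a tangent map is approximately the gradient flow of a function of finitely many variables. White builds a spiralling, nonanalytic function into the target. If the target is analytic and the section of the tangent map is smooth, the function is analytic and cannot spiral. In our example the nonanalytic function is produced by the equation. A Jacobi field of amplitude $\lambda^2$ grows towards the singular set and saturates at distance $\lambda$ from it. The tangent map itself oscillates near that set, like $\operatorname{dist}^\alpha\cos(\beta\log\operatorname{dist})$. The two interact with an energy proportional to
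\begin{equation}\label{eqn:spiral}
\Phi=\lambda^{6+\alpha}\cos(\beta\log\lambda-\vartheta),
\end{equation}
where $\vartheta$ parametrizes a circle of tangent maps. We cancel a larger term of order $\lambda^6$ by adjusting the target, and find a solution that descends along a ridge of $\Phi$. The oscillation comes from complex indicial roots of a positive fourth order operator, so the construction does not apply to harmonic maps.

Log-periodic terms of this kind are familiar from Shilnikov's study of the saddle-focus \cite{Shilnikov}. Producing a potential by varying the radius of a sphere is the device of \cite{White,Hirsch}. Proving minimality by the Rellich inequality follows Hong and Thompson \cite{HT}.

Section \ref{sec:stat} proves Theorem \ref{thm:unique} and is independent of the rest. We define the target in Section \ref{sec:target}, prove weighted estimates in Section \ref{sec:linear}, and construct two special solutions in Section \ref{sec:special}. Section \ref{sec:LS} derives \eqref{eqn:spiral}, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

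\section{Stationary maps and the proof of Theorem \ref{thm:unique}}\label{sec:stat}
We follow \cite{CY}, but replace the compactness of minimizers by an argument based on monotonicity. Put $n=m-4$ and regard $u(t)$ as a map on $S=S^{m-1}$. Set
\[
\mathcal F(\psi)=\int_S|\triangle_S\psi|^2+2n|\nabla_S\psi|^2,
\]
\[
a(t)=\int_S|u_{tt}|^2,\qquad b(t)=\int_S2|\nabla_Su_t|^2+2(m-2)|u_t|^2,\qquad c(t)=\int_S|u_t|^2 .
\]
We use two known results. The first is $\varepsilon$-regularity (\cite{Wang,Struwe,Scheven}; see \cite[Lemma 2.1]{CY}). If $u$ is stationary and $r^{4-m}\int_{B_r(x)}(|\nabla^2u|^2+r^{-2}|\nabla u|^2)$ is small enough, then $r^k|\nabla^ku|\le C_k$ on $B_{r/2}(x)$ for all $k$. The second is \cite[Lemma 3.1]{CY}. If $N$ is analytic and $\varphi$ is a smooth critical point of $\mathcal F$, there is $\nu\in(0,1/2)$ such that
\begin{equation}\label{eqn:loja}
|\mathcal F(\psi)-\mathcal F(\varphi)|^{1-\nu}\le C\norm{\mathcal M(\psi)}_{L^2}
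\end{equation}
for all $\psi$ that are $C^5$-close to $\varphi$. Here $\mathcal M$ is the Euler--Lagrange operator of $\mathcal F$.

\subsection{Closeness to $\varphi$}
Up to boundary terms, $E=\int e^{-nt}(a+b+\mathcal F)\,dt$, where $\mathcal F=\mathcal F(u(t))$. Stationarity under $t\mapsto t+\epsilon\chi(t)$ gives
\[
\int e^{-nt}\big[n\chi(a+b+\mathcal F)+\chi'(3a+b-\mathcal F)+\chi''c'\big]dt=0 .
\]
Equivalently, the distribution $\mathcal F-3a-b+c''-2nc'+n^2c$ has derivative $-n(4a+2b)$. It is therefore a nonincreasing function. Testing it against translates of a bump function and using the assumed strong convergence, we see that its limit is $\mathcal F(\varphi)$. Hence
\begin{equation}\label{eqn:mono}
\mathcal F-\mathcal F(\varphi)-3a-b+c''-2nc'+n^2c=H(t):=n\int_t^\infty(4a+2b)<\infty .
\end{equation}

\begin{lem}\label{lem:close}
If $t_j\to\infty$ and $u(t_j)\to\varphi$ in $L^2(S)$, then $u(t_j+\cdot)\to\varphi$ smoothly on compact subsets of $\Real\times S$.
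\end{lem}
\begin{proof}
Since $H\to0$, the translates of $a,b,c$ tend to zero in $L^1_{loc}$. In particular $u(t_j+\cdot)\to\varphi$ in $L^2_{loc}$. By \eqref{eqn:mono}, $\int\chi(t)\mathcal F(u(t_j+t))dt\to\mathcal F(\varphi)\int\chi$ for every test function $\chi\geq0$. Now $\mathcal F+\norm{\cdot}_{L^2}^2$ is the square of an equivalent Hilbert norm on $W^{2,2}(S)$. We get first weak and then strong convergence in $W^{2,2}_{loc}$. As $\varphi$ is smooth, $\varepsilon$-regularity applies on small balls.
\end{proof}

By taking traces, the hypothesis of the theorem provides one such sequence. So $\varphi$ is critical for $\mathcal F$.

\subsection{Decay}
Call $t$ good if $\norm{u(t)-\varphi}_{L^2}\le\sigma$, and put $q(t)^2=H(t-1)-H(t+1)$. Let $\sigma$ be small and let $t$ be large and good. By Lemma \ref{lem:close}, $u$ is smooth and $C^5$-close to $\varphi$ on $[t-2,t+2]\times S$. Since $u_t$ solves the linearized equation, interior estimates give
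\[
\norm{u_t}_{C^k([t-1/2,t+1/2]\times S)}\le C_kq(t).
\]
The biharmonic map equation expresses $\mathcal M(u(t))$ linearly in $u_t$ and its derivatives, so $\norm{\mathcal M(u(t))}_{L^2}\le Cq$. By \eqref{eqn:loja} and \eqref{eqn:mono}, $H(t-1)\le H(t)+q^2\le Cq^{1/(1-\nu)}$. We may assume $H>0$, since otherwise $u$ is eventually independent of $t$. The mean value theorem gives
\begin{equation}\label{eqn:discrete}
H(t-1)^\nu-H(t+1)^\nu\ge q(t)/C,\qquad H(t+1)^{2\nu-1}-H(t-1)^{2\nu-1}\ge1/C .
\end{equation}
If $\tau,\tau+2,\dots,\tau+2j$ are good, then summing the first inequality gives
\[
\norm{u(t)-\varphi}_{L^2}\le\norm{u(\tau)-\varphi}_{L^2}+CH(\tau-1)^\nu+CH(\tau)^{1/2}
\]
for $\tau\le t\le\tau+2j+2$. Choose $\tau$ large so that the right side is at most $\sigma$. By induction, every $t\ge\tau$ is good. Then \eqref{eqn:discrete} yields
\[
\int_t^\infty\norm{u_t}_{C^k(S)}\le C_k\sum_{j\ge0}q(t+j)\le C_kH(t-1)^\nu\le C_kt^{-\nu/(1-2\nu)} .
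\]
This proves Theorem \ref{thm:unique}.

\section{The target and the reduced equation}\label{sec:target}
The notation from here on is independent of Section \ref{sec:stat}. Write $x=(y,z)\in\Real^{10}\times\Real^{10}$ and
\[
r=|y|,\quad s=|z|,\quad\rho=r/s,\quad d=\min(r,s),\quad t=-\log|x| .
\]
We choose small positive constants $\eta,\omega,\delta,\varepsilon$, in this order, with $1/\varepsilon\in\mathbb N$. Constants $C$, and those implicit in $O(\cdot)$, may depend on $\eta$ and $\omega$ once these are fixed, but not on $\delta$ or $\varepsilon$. Constants $C_\delta$ may also depend on $\delta$. We take $\varepsilon$ so small that $\varepsilon C_\delta\le\delta$ for each of the finitely many $C_\delta\geq1$ that occur.

\subsection{The target}
Define $G$ by $G(0)=0$ and $G'(\xi)=256\,\delta^4\xi^3/(1+\delta^4\xi^2)$. Then
\begin{equation}\label{eqn:G}
0\le G''\le\min(288,C\delta^4\xi^2),\quad|G'|\le256\,\delta|\xi|^{3/2},\quad|256\xi-G'|\le128\,\delta^{-2}.
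\end{equation}
Let $g_j(\xi)=\xi^4(1+\xi^2)^{-j}$. In Section \ref{sec:special} we fix a complex linear combination $g$ of $g_2$ and $g_3$, depending only on $\omega$, and a number $\kappa\in[-\delta,\delta]$. All estimates are uniform in $\kappa$. For $w=(\xi,\zeta,\theta)\in\Real\times\mathbb C\times\Real$, set
\[
\Gamma(w)=G(\xi)+\kappa g_2(\xi)+\delta\,\frac{\re\big(e^{-i\theta}\zeta g(\xi)\big)}{1+|\zeta|^2},
\]
\[
W_0=\Gamma-96\xi^2,\qquad W_1=\tfrac12(64+\omega^2)|\zeta|^2 .
\]
Let $M=(S^9)^3\times S^1\times S^2\times S^1$. We write its points as $(a_0,a_1,b,(h,h_1),(k,k_1),e^{i\tau})$, with $h,h_1,k_1\in\Real$ and $k\in\mathbb C$. Let $Y(b)$ be the matrix $b\otimes b-I/10$, normalized to have length one. With $w=(h,k,\tau)/\varepsilon$ and $f_j=1+\varepsilon^2W_j(w)/189$, define
\[
\Psi=\big(f_0a_0,\ f_1a_1,\ b,\ hY(b),\ h_1,\ (\varepsilon+k)b,\ k_1,\ e^{i\tau}\big).
\]
Since $W_0\ge-C_\delta$, we have $f_j\ge1/2$. So $\Psi$ is an analytic embedding of $M$, and we let $N=\Psi(M)$. The $C^2$ norm of $\Psi$ and the Lipschitz constant of $\Psi^{-1}$ are at most $C$, because the Hessians of the $W_j$ are bounded.

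\subsection{Equivariant maps}
A function $w(r,s)$ with $|\xi|,|\zeta|<1/\varepsilon$ determines a map $u_w$ into $N$. We take $a_0=a_1=y/r$, $b=z/s$, $(h,k,\tau)=\varepsilon w$ and $h_1,k_1>0$.

Put $\triangle_l=\triangle-l(l+8)s^{-2}$ and $\triangle_*=\triangle-9r^{-2}$. Note that $\triangle_*^21=189r^{-4}$ and $\triangle_1^21=189s^{-4}$. The entries of $a_0,a_1,b,Y(b)$ are spherical harmonics, so $\triangle^2u_w$ is automatically orthogonal to the directions of the three factors $S^9$. Orthogonality to the other directions reads
\begin{multline}\label{eqn:EL}
\big(\triangle_2^2\xi,\ \triangle_1^2(1+\zeta),\ \triangle^2\theta-2\varepsilon^2\dv(|\nabla\theta|^2\nabla\theta)\big)+r^{-4}\nabla_w(W_0+W_1)\\
+\frac{\varepsilon^2}{189^2}\sum_{j=0,1}(\triangle_*^2W_j)\nabla_wW_j+\varepsilon^2\sum_{j=2,3}(\triangle^2W_j)\nabla_wW_j=0,
\end{multline}
where $W_2=\varepsilon^{-2}(\sqrt{1-\varepsilon^2\xi^2}-1)$ and $W_3=\varepsilon^{-2}(\sqrt{1-\varepsilon^2|\zeta|^2}-1)$.

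A direct computation gives the factorization
\[
r^4\triangle_l^2=\D_l(\D_l-16),\qquad\D_l=r^2\Big(\partial_r^2+\frac7r\partial_r+\partial_s^2+\frac9s\partial_s-\frac{l(l+8)}{s^2}\Big).
\]
Let $L$ act on $(\xi,\zeta,\theta)$ by the operators
\[
L_2=(\D_2-8)^2-256,\qquad L_1=(\D_1-8)^2,\qquad L_0=\D_0(\D_0-16),
\]
in this order. Write $Jw=(d^{i+j}\partial_r^i\partial_s^jw)_{i+j\le3}$, and let $J'\theta$ be $J\theta$ without the entry $\theta$. Call $w$ \emph{moderate} if all real entries of $J\xi$, $J\zeta$ and $J'\theta$ lie in $[-\delta^{-3},\delta^{-3}]$.

\begin{lem}\label{lem:structure}
For moderate $w$, equation \eqref{eqn:EL} is equivalent to
\begin{equation}\label{eqn:main}
Lw=F(w):=-\nabla_w\Gamma-(0,\ \omega^2\zeta+189\rho^4,\ 0)+\varepsilon^2\Rm .
\end{equation}
Here $(d/r)^4\Rm$ is a smooth function of $(d/r,d/s,Jw)$, periodic in $\theta$, with $C^5$ norm at most $C_\delta$. It has the form
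\[
\Rm=\big(\Rm_1(J\xi),\Rm_2(J\zeta),\Rm_3(J'\theta)\big)+\Rm_4(Jw).
\]
The terms $\Rm_1,\Rm_2,\Rm_3$ vanish at $0$ to orders $3,2,3$, and $\Rm_4$ vanishes to order $4$ on $\{J\xi=0\}$. If $w=w(\rho)$, then $\Rm=\Rm^0+\rho^2\Rm^1+\rho^4\Rm^2$, where the $\Rm^i$ are functions of $((\rho\partial_\rho)^jw)_{j\le3}$ with the same properties.
\end{lem}
\begin{proof}
Fourth derivatives enter the second line of \eqref{eqn:EL} only through the terms $\varepsilon^2(\nabla W_j\otimes\nabla W_j)\triangle^2w$. Multiply by $r^4$ and invert the resulting matrix $I+O(\varepsilon^2C_\delta)$, which depends only on $w$. This gives \eqref{eqn:main}.

Without the last summand of $\Gamma$, the three equations decouple. Their $\varepsilon^2$ terms are then at least cubic, except for a quadratic term in $\zeta$ that multiplies $189\rho^4$. The last summand of $\Gamma$ is divisible by $\xi^4$, and $W_0$ is divisible by $\xi^2$. So every further term of $\Rm$ has order at least four in $J\xi$. Finally, on functions of $\rho$ we have $r\partial_r=-s\partial_s=\rho\partial_\rho$, and each term of \eqref{eqn:EL} carries a factor $r^{-4}$, $r^{-2}s^{-2}$ or $s^{-4}$.
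\end{proof}

Deleting from \eqref{eqn:EL} all terms that contain $\partial_s$ or $1/s$ gives the \emph{inner equation}, for functions of $r$ alone:
\begin{equation}\label{eqn:inner}
L^0w=F^0(w):=-\nabla_w\Gamma-(0,\omega^2\zeta,0)+\varepsilon^2\Rm^0 .
\end{equation}
Here $d=r$, and each $\D_l$ is replaced by $r\partial_r(r\partial_r+6)$. This equation is invariant under $(\xi,\zeta,\theta)\mapsto(\xi,e^{i\vartheta}\zeta,\theta+\vartheta)$.

\subsection{Truncation}
We modify $F$ in two ways and keep the same name. In $\Rm$, and likewise in $\Rm^0$, we replace each real entry of $J\xi,J\zeta,J'\theta$ by the nearest point of $[-\delta^{-3},\delta^{-3}]$. In the region $d>\eta|x|$, we replace the argument of $G'$ by the nearest point of $[-1,1]$; this second change is not made in $F^0$. Both truncations will be inactive on our final solution.

Put $\mathfrak n(w)=|J\xi|+|J'\theta|$ and $\Lambda(n)=\min(1,\delta^4n^2)+\delta\min(1,n^2)$. By \eqref{eqn:G} and Lemma \ref{lem:structure}, the $\xi$ and $\theta$ components of $F$ satisfy
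\begin{equation}\label{eqn:lip}
|F_{\xi,\theta}(w)-F_{\xi,\theta}(\tilde w)|\le C(r/d)^4\Lambda\big(\mathfrak n(w)+\mathfrak n(\tilde w)\big)|Jw-J\tilde w| ,
\end{equation}
and so do those of $F^0$. We also record the elementary bounds
\begin{equation}\label{eqn:Lambda}
\Lambda(X+\delta X^{3/2})\le C\Lambda(X),\qquad\int_0^\infty\Lambda(r^{-2})(1+r^2)\,dr\le C\delta .
\end{equation}

\section{Weighted estimates}\label{sec:linear}
Functions in this section are defined on the quadrant $r,s>0$. For $t_0\in\Real$, set
\[
\mu_{p,q}=(r/|x|)^p(s/|x|)^q\cosh\tfrac{t-t_0}2 .
\]
Let $\X$ and $\Y$ be the Banach spaces with norms
\[
\norm w_\X=\sup|Jw|/\mu_{-3,-1},\qquad\norm f_\Y=\sup|f|/\mu_{-3,-5}.
\]
Changing $t_0$ gives equivalent norms. All estimates are uniform in $t_0$.

\subsection{Resolvents}
\begin{lem}\label{lem:R}
Let $k\ge8$, $l\in\{0,1,2\}$, $-4\le p\le1$, $-3\le q\le0$ and $(l,q)\ne(0,0)$. If $|f|\le\mu_{p,q-2}$, then $(k-\D_l)v=f$ has a unique solution $v=R_{l,k}f$ that is $O(\mu_{-4,-3})$. It satisfies $|v|\le C\mu_{p,q}$, and $v\ge0$ if $f\ge0$.
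\end{lem}
\begin{proof}
The operator $\D_l$ multiplies $r^ps^q|x|^\tau$ by
\[
p(p+6)+\big(q(q+8)-l(l+8)\big)\rho^2+\tau(\tau+16+2p+2q)\,r^2/|x|^2 .
\]
Hence $(k-\D_l)\mu_{p,q}\ge\mu_{p,q-2}/C$ where $d/|x|$ is small, and $(k-\D_l)\mu_{1,0}\ge\mu_{1,0}$ everywhere. So a multiple of $\mu_{p,q}+C\mu_{1,0}$ is a supersolution, and it is comparable to $\mu_{p,q}$. Solving Dirichlet problems on an exhaustion gives existence, the bound and positivity.

The same construction with $p=-5$, $q=-4$ and $\cosh\frac34(t-t_0)$ gives a positive supersolution whose ratio to $\mu_{-4,-3}$ tends to infinity outside compact subsets of the quadrant. Uniqueness follows from the maximum principle.
\end{proof}

We abbreviate $R_l=R_{l,8}$. Interior estimates on balls of radius $d/2$ bound $|Jv|$ by the local suprema of $|v|$ and $(d/r)^4|L_lv|$. We use this without further comment. In particular, $R_1^2:\Y\to\X$ is bounded.

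\subsection{The two resonant operators}
Let $l\in\{0,2\}$, and put $\psi_l=\rho^{-l}$, $n_l=4l$ and $k_l=16+4l$. Then
\[
L_l=(\D_l+n_l)(\D_l-k_l),\qquad(\D_l+n_l)(\psi_lv)=r^2\psi_l\,\triangle_{\Real^{18}}v ,
\]
where $v(r,s)$ is regarded as a function on $\Real^{18}=\Real^{8-2l}\times\Real^{10+2l}$. In particular, $L_l\psi_l=0$. The mean of $|x|^2f/(r^2\psi_l)$ over the sphere $|x|=e^{-t}$ in $\Real^{18}$ is
\begin{equation}\label{eqn:mean}
\m_lf(t)=c_l\int_0^\infty f\,\rho^{5-l}(1+\rho^2)^{-8}d\rho,\qquad c_l>0 .
\end{equation}
On radial functions, $|x|^2\triangle_{\Real^{18}}=\partial_t^2-16\partial_t$. Fix $\chi\in C_c^\infty(-1,1)$ with integral one, and put $\tilde\chi=\chi-\chi'/16$. Since $\int\tilde\chi=1$, there is a function $\mathcal G=O(e^{-16|t|})$ such that $\mathcal G''-16\mathcal G'+\tilde\chi$ is the Dirac mass.

Let $v^\perp$ be the Newton potential in $\Real^{18}$ of $f/(r^2\psi_l)-|x|^{-2}\m_lf$, where we integrate first over spheres. Define
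\[
S_lf=-R_{l,k_l}\big[\psi_l(v^\perp+\mathcal G*\m_lf)\big].
\]
For a function $P(t)$, define $\mathcal H_lP=(k_l+n_l)R_{l,k_l}[\psi_l\,\chi*P]$. Then
\begin{equation}\label{eqn:LS}
L_l(\mathcal H_lP+S_lf)=f+\psi_l\frac{r^2}{|x|^2}\,\tilde\chi*\big(16(k_l+n_l)P'-\m_lf\big).
\end{equation}
Moreover, $\mathcal H_l1=\psi_l$ and $\norm{\mathcal H_lP}_\X\le C\sup|P|/\cosh\frac{t-t_0}2$.

\begin{lem}\label{lem:S}
(1) If $p\in\{-3,-7/2\}$ and $|f|\le\mu_{p,-5}$, then $|\m_lf|\le C\mu_{0,0}$ and $|JS_lf|\le C\mu_{p,-1}$.

(2) If $h=h(\rho)\in\X$ and $L_lh\in\Y$, then $S_lL_lh=h+c\psi_l$, where
\[
|c|\le C\int_0^\infty|Jh|\rho^{7-l}(1+\rho^2)^{-8}d\rho .
\]
\end{lem}
\begin{proof}
(1) The first bound follows from \eqref{eqn:mean}. Split the integral for $v^\perp(x)$ according to $|x'|$. The region $|x'|<|x|/2$ contributes $O(\mu_{0,0})$. So does the region $|x'|>2|x|$. Indeed, the source has zero spherical means, so there we may use the kernel $|x-x'|^{-16}-|x'|^{-16}=O(|x||x'|^{-17})$.

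In the remaining annulus, the source has singularities $r^{-(2-p-l)}$ and $s^{-(5+l)}$. These exponents lie strictly between $2$ and the respective codimensions $8-2l$ and $10+2l$. The Newton potential therefore lowers each exponent by $2$. Thus $\psi_lv^\perp=O(\mu_{p,-3})$, and Lemma \ref{lem:R} applies.

(2) Let $v=(\D_l-k_l)h/\psi_l$. On the unit sphere it is $O(r^{l-3}s^{-3-l})$. A cutoff argument shows that $\triangle_{\Real^{18}}v=L_lh/(r^2\psi_l)$ in distributions on $\Real^{18}\setminus\{0\}$. The spherical mean $\bar v$ is constant, so $\m_lL_lh=0$. Now $v-\bar v-v^\perp$ is harmonic, homogeneous of degree zero and of mean zero, so it vanishes. Hence $S_lL_lh=h+\bar v\psi_l/(k_l+n_l)$, and $\bar v$ obeys the stated bound.
\end{proof}

\subsection{The nonlinear integral equation}
Let $S=(S_2,R_1^2,S_0):\Y\to\X$. The Lipschitz constant of $G'$ is not small. The next proof handles this by using the sign of $G''$ and the inequality $256<17^2$.

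\begin{lem}\label{lem:solve}
The map $w\mapsto w-SF(w)$ is a bijection of $\X$, and its inverse has Lipschitz constant at most $C$.
\end{lem}
\begin{proof}
We first prove a linear estimate. Let $0\le Q\le288$ be supported in $\{r\le\eta|x|\}$, and let $v\in\X$ satisfy $v=S_2(f-Qv)$. We claim that for all small $\eta$,
\begin{equation}\label{eqn:apriori}
\norm v_\X\le C\norm f_\Y ,
\end{equation}
with an absolute constant $C$.

Put $K=\sup|v|/\mu_{-3,-1}$. Then $|Qv|\le288\eta^{1/2}K\mu_{-7/2,-5}$. By \eqref{eqn:LS} and Lemma \ref{lem:S},
\[
(\D_2-8)^2v=(256-Q)v+\tilde f,\qquad\|\tilde f\|_\Y\le C(\norm f_\Y+\eta^{1/2}K).
\]
The formula in the proof of Lemma \ref{lem:R} gives $(8-\D_2)\mu_{-3,-1}\ge17\mu_{-3,-1}-C\mu_{-1,-1}$. By positivity, $R_2^2\mu_{-3,-1}\le\frac1{289}\mu_{-3,-1}+C\mu_{-1,-1}$. Since $|256-Q|\le256$,
\[
\frac{|v|}{\mu_{-3,-1}}\le\Big(\frac{256}{289}+C\frac{r^2}{|x|^2}+C\eta^{1/2}\Big)K+C\norm f_\Y .
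\]
The bracket is at most $0.9$ when $r\le\eta_0|x|$ and $\eta$ is small, where $\eta_0$ is an absolute constant. When $r\ge\eta_0|x|$, Lemma \ref{lem:S} gives directly
\[
|v|/\mu_{-3,-1}\le C\norm f_\Y+C(\eta/\eta_0)^{1/2}K .
\]
Hence $K\le C\norm f_\Y$, and \eqref{eqn:apriori} follows from $v=S_2(f-Qv)$. More generally, if $v=h+S_2(f-Qv)$, then applying \eqref{eqn:apriori} to $v-h$ gives $\norm v_\X\le C(\norm h_\X+\norm f_\Y)$.

For $w,\tilde w\in\X$ we can write
\[
F(w)-F(\tilde w)=-\big(Q(\xi-\tilde\xi),0,0\big)+f ,
\]
where $Q$ is the difference quotient of $G'$ on $\{r\le\eta|x|\}$ and zero elsewhere. Then
\[
\norm f_\Y\le\big(C\eta^4+C\omega^2+C(\omega)\delta\big)\norm{w-\tilde w}_\X
\]
with $C$ absolute. Here we used the truncation of $G'$ where $d>\eta|x|$, and $\mu_{-3,-1}\le\eta^4\mu_{-3,-5}$ where $s\le\eta|x|$.

With our order of constants, $f$ can be absorbed. So the Lipschitz maps $T_\tau=I-\tau SF$ satisfy $\norm{w-\tilde w}_\X\le C\norm{T_\tau w-T_\tau\tilde w}_\X$ for all $\tau\in[0,1]$. By the contraction principle, surjectivity passes from $\tau=0$ to $\tau=1$ in steps of fixed size.
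\end{proof}

\section{Two special solutions}\label{sec:special}

\subsection{The tangent maps}
Let $\sigma=\alpha+i\beta$ be the root of $\sigma(\sigma+6)=8+i\omega$ near $\sqrt{17}-3$. For small $\omega$ we have $1<\alpha<3/2$ and $\beta>0$.

\begin{lem}\label{lem:cone}
There is a real function $\zeta_0(\rho)$ such that $w_0=(0,\zeta_0,0)$ satisfies $w_0=SF(w_0)$. For some $A\in\mathbb C\setminus\{0\}$ depending only on $\omega$,
\begin{equation}\label{eqn:clock}
|J\zeta_0|\le C\min(1,\rho^\alpha),\qquad\zeta_0=\re(A\rho^\sigma)+O(\delta\rho^\alpha+\rho^2).
\end{equation}
\end{lem}
\begin{proof}
We must solve $\zeta=R_1^2(-\omega^2\zeta-189\rho^4+\varepsilon^2\Rm_2(J\zeta))$. Apply Lemma \ref{lem:R} with $p=1$ and $q=-2,0$. It shows that the right side is a contraction on real functions of $\rho$ with the norm $\sup|x||J\zeta|/r$. Thus $|J\zeta_0|\le Cr/|x|$, and $\zeta_0$ converges in this norm when $\varepsilon\to0$, and then when $\omega\to0$.

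With $D=\rho\partial_\rho$, the equation gives
\[
\big[(D(D+6)-8)^2+\omega^2\big]\zeta_0=O(\rho^2)\qquad\text{for }\rho\le1 .
\]
The characteristic roots are $\sigma,\bar\sigma,-6-\sigma,-6-\bar\sigma$. By variation of constants, $\zeta_0=\re(A_\varepsilon\rho^\sigma)+O(\rho^2)$, together with three $D$-derivatives. The remainder is uniform in $\omega$ and $\varepsilon$, because all roots have real part less than $3/2$. It follows that $A_\varepsilon\to A:=A_0$ as $\varepsilon\to0$, which gives \eqref{eqn:clock}.

Suppose that $A=0$ for a sequence $\omega\to0$. In the limit we find that $v=R_1^2\rho^4$ is $O(\rho^2)$. But $v>0$ and $(8-\D_1)v\ge0$, whereas $(8-\D_1)\rho^{3/2}<0$ for small $\rho$. The maximum principle gives $v\ge\rho^{3/2}/C$ near $0$, a contradiction. So $A\ne0$ for all small $\omega$.
\end{proof}

We can now choose $g$. Write $\hat g(\sigma)=\int_0^\infty g(\rho^{-2})\rho^{5+\sigma}d\rho$, which converges since $\alpha<2$. With $\varsigma=(2-\sigma)/4$, we have $\hat g_j(\sigma)=\frac14\mathrm B(\varsigma,j-\varsigma)\ne0$, where $\mathrm B$ is the Beta function. The ratio $\hat g_3(\sigma)/\hat g_2(\sigma)=1-\varsigma/2$ is not real. So there is a unique complex combination $g$ of $g_2,g_3$ with $A\hat g(\sigma)=2$ and $\hat g(\bar\sigma)=0$. For this $g$,
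\begin{equation}\label{eqn:Phi}
\int_0^\infty\re(A\rho^\sigma)\re\big(e^{-i\vartheta}g(\lambda^2/\rho^2)\big)\rho^5d\rho=\lambda^{6+\alpha}\cos(\beta\log\lambda-\vartheta)=\Phi .
\end{equation}

\subsection{The inner solution}
\begin{lem}\label{lem:inner}
For some $\kappa\in[-\delta,\delta]$, equation \eqref{eqn:inner} has a solution $U=(r^{-2},0,0)+v$ such that
\begin{equation}\label{eqn:U}
|Jv|\le\min(C\delta r^{-3},C_\delta r^{-5}),\qquad|JU_\xi|+|JU_\zeta|+|J'U_\theta|\le C\delta^{-2},
\end{equation}
and
\begin{equation}\label{eqn:cancel}
\int_0^\infty F^0_\xi(U)\,r^3dr=\int_0^\infty F^0_\theta(U)\,r^5dr=0 .
\end{equation}
\end{lem}
\begin{proof}
\emph{Existence.} All operators have constant coefficients in $\log r$. The operator $R=(8-r\partial_r(r\partial_r+6))^{-1}$ is convolution with a positive kernel. It multiplies $1,r^{-2},r^{-3}$ by $\frac18,\frac1{16},\frac1{17}$ respectively. The roots of $L_0^0$ are $2,0,-6,-8$, so it is invertible on functions that are $O(r^{-3})$. Consider the system
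\[
v_\xi=R^2\big(256v_\xi+F^0_\xi(U)\big),\qquad v_\zeta=R^2F^0_\zeta(U),\qquad v_\theta=(L_0^0)^{-1}F^0_\theta(U).
\]
Since $|256-G''|\le256<289$, this is a contraction in the norm $\sup r^3(|v|+c|Jv|)$, for a small absolute $c>0$. By \eqref{eqn:G}, $|F^0(r^{-2},0,0)|\le C\delta r^{-3}$. We obtain a solution, continuous in $\kappa$, with $|Jv|\le C\delta r^{-3}$.

\emph{Boundedness.} We have $U_\xi=R^2(256U_\xi+F^0_\xi(U))$, which is $O(\delta^{-2})$ by \eqref{eqn:G}. Iterating $U_\zeta=R^2(-\omega^2U_\zeta+O(1))$ gives $U_\zeta=O(1)$. The function $F^0_\theta(U)$ is bounded, and the first three derivatives of the kernel of $(L^0_0)^{-1}$ are integrable. This proves the second bound in \eqref{eqn:U}. In particular, $U$ is moderate.

\emph{The first integral.} By \eqref{eqn:lip} and \eqref{eqn:Lambda}, replacing $U$ by $(r^{-2},0,0)$ changes the first integral in \eqref{eqn:cancel} by $O(\delta^2)$. Also $\int G'(r^{-2})r^3dr=O(\delta^2)$. So that integral equals
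\[
-\kappa\int_0^\infty g_2'(r^{-2})\,r^3dr+O(\delta^2).
\]
Since $g_2'>0$ on $(0,\infty)$, it has opposite signs at $\kappa=\pm\delta$. We fix $\kappa$ so that it vanishes.

\emph{Decay.} Move $\omega^2\zeta$ to the left side of \eqref{eqn:inner}. The right side is then $O(C_\delta\min(1,r^{-6}))$. The roots of $L^0_2$ are $-2,-4,-3\pm\sqrt{33}$. So among the roots of all three equations, only $-4$ has real part in $[-5,-3]$. The solution that is $O(r^{-3})$ therefore differs from the solution that is $O(r^{-5})$ only in the $\xi$ component, by a multiple of $r^{-4}\int F^0_\xi(U)r^3dr=0$. This completes \eqref{eqn:U}.

\emph{The second integral.} Take the real inner product of the inner version of \eqref{eqn:EL} with $(0,i\zeta,1)$. Every $W_j$ is invariant along this vector field. So on $\Real^{10}\setminus\{0\}$ the components of $U$ satisfy
\[
\triangle^2\theta=\dv\big(2\varepsilon^2|\nabla\theta|^2\nabla\theta-i\zeta\cdot\nabla\triangle\zeta+i\nabla\zeta\cdot\triangle\zeta\big).
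\]
By \eqref{eqn:U}, the flux of this vector field tends to zero at $0$ and at infinity. Since $F^0_\theta(U)=r^4\triangle^2\theta$, the second integral vanishes.
\end{proof}

\section{The Lyapunov--Schmidt reduction}\label{sec:LS}
Let $P(t)=(\lambda(t)^2,\vartheta(t))$ be a Lipschitz function on $\Real$, with $\lambda>0$. Lemma \ref{lem:solve} gives a unique $w=w_P\in\X$ such that
\[
w=(\mathcal H_2\lambda^2,\ 0,\ \mathcal H_0\vartheta)+SF(w).
\]
By \eqref{eqn:LS}, this $w$ solves $Lw=F(w)$ for $t>1$, provided that
\begin{equation}\label{eqn:reduced}
(\lambda^2)'=\mathcal A:=\tfrac1{512}\m_2F_\xi(w),\qquad\vartheta'=\mathcal B:=\tfrac1{256}\m_0F_\theta(w)\qquad\text{for }t>0 .
\end{equation}
The purpose of this section is to compute $\mathcal A$ and $\mathcal B$. Put $\phi=\beta\log\lambda-\vartheta$, and define $\phi_*\in(0,\pi/2)$ by $\tan\phi_*=(6+\alpha)/\beta$.

\begin{lem}\label{lem:force}
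There are $c,c'>0$, depending only on $\omega$, with the following property. Suppose that $\lambda(t_0)$ is small enough, depending on $\delta$, and that
\begin{equation}\label{eqn:slow}
|P(t)-P(t_0)|\le\lambda(t_0)^5\cosh\tfrac{t-t_0}2\qquad\text{for all }t .
\end{equation}
Then, with $\lambda,\vartheta,\phi$ evaluated at $t_0$,
\begin{gather}
\norm{w-(0,\zeta_0,\vartheta)}_\X\le C\lambda^2,\label{eqn:near}\\
\mathcal A(t_0)=c\,\delta\lambda^{4+\alpha}\big(\sin(\phi-\phi_*)+O(\delta)\big),\label{eqn:A}\\
\mathcal B(t_0)=-c'\delta\lambda^{6+\alpha}\big(\sin\phi+O(\delta)\big).\label{eqn:B}
\end{gather}
\end{lem}
\begin{proof}
In this proof, $\lambda$ and $\vartheta$ denote their values at $t_0$. Put $X=\lambda^2/\rho^2$ and $X_1=\min(1,X)$, and let
\[
U^\lambda=(U_\xi,\ e^{i\vartheta}U_\zeta,\ \vartheta+U_\theta)(\rho/\lambda),\qquad h=U^\lambda-(X,0,\vartheta),\qquad w^*=U^\lambda+w_0 .
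\]
By \eqref{eqn:U}, $|Jh|\le\min(C\delta X^{3/2},C_\delta X^{5/2})$. The truncations are inactive on $w^*$ for small $\lambda$.

\emph{Step 1: expansion of $F(w^*)$.} We claim that
\begin{align}
F_\xi(w^*)={}&F^0_\xi(U^\lambda)-\delta\re(A\rho^\sigma)\re\big(e^{-i\vartheta}g'(X)\big)\notag\\
&+O\big(\delta^2\rho^\alpha X^{3/2}X_1^{3/2}+C_\delta(\rho^2+\rho^4)X_1^3\big),\label{eqn:Fxi}\\
F_\theta(w^*)={}&F^0_\theta(U^\lambda)-\delta\re(A\rho^\sigma)\,\partial_\vartheta\re\big(e^{-i\vartheta}g(X)\big)\notag\\
&+O\big(\delta^2\rho^\alpha X^{3/2}X_1^{5/2}+C_\delta(\rho^2+\rho^4)X_1^4\big),\label{eqn:Ftheta}\\
F_\zeta(w^*)={}&F^0_\zeta(U^\lambda)+F_\zeta(w_0)+O\big(\delta\rho^\alpha X^{3/2}X_1+C_\delta(\rho^2+\rho^4)X^{5/2}\big).\label{eqn:Fzeta}
\end{align}

Where $X\le1$, we have $|JU^\lambda_\xi|\le CX$ and $|J'U_\theta^\lambda|\le CX^{3/2}$. By Lemma \ref{lem:structure}, the $\xi$ and $\theta$ components of the $\Rm^i$, and their derivatives in $J\zeta$, are therefore $O(C_\delta X_1^3)$ and $O(C_\delta X_1^4)$ respectively. So the terms $\rho^2\Rm^1$ and $\rho^4\Rm^2$, and the effect of $\zeta_0$ on $\varepsilon^2\Rm^0$, fit into the errors in \eqref{eqn:Fxi} and \eqref{eqn:Ftheta}.

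Next, expand the last summand of $\Gamma$ to first order in $\zeta_0$. The remainder carries a factor $\zeta_0^2=O(\rho^2)$. In the linear term, replace $U^\lambda$ by $(X,0,\vartheta)$ using $|h|\le C\delta X^{3/2}$, and replace $\zeta_0$ using \eqref{eqn:clock}. This gives \eqref{eqn:Fxi} and \eqref{eqn:Ftheta}.

In the $\zeta$ component, the terms $\omega^2\zeta+189\rho^4$ cancel exactly, and $\Gamma$ and $\Rm_4$ are treated as before. Finally,
\[
|\Rm_2(J\zeta_0+Jh_\zeta)-\Rm_2(J\zeta_0)-\Rm_2(Jh_\zeta)|\le C_\delta(r/d)^4|J\zeta_0||Jh_\zeta| ,
\]
and $\Rm_2(Jh_\zeta)$ differs from its inner version by $O(C_\delta(\rho^2+\rho^4)|Jh|)$. This gives \eqref{eqn:Fzeta}.

\emph{Step 2: $w$ is close to $w^*$.} The inner equation says $L^0h=F^0(U^\lambda)$. In particular $|(\rho\partial_\rho)^4h|\le C_\delta X^{5/2}$, and hence
\[
Lh=F^0(U^\lambda)+O\big(C_\delta(\rho^2+\rho^4)X^{5/2}\big).
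\]
Note that $\rho^\alpha X^{3/2}X_1\le\lambda^{3+\alpha}\rho^{-3}$ and $\rho^2X^{5/2}=\lambda^5\rho^{-3}$. Step 1 now gives
\[
\norm{F(w^*)-F(w_0)-Lh}_\Y\le C\delta\lambda^{3+\alpha}+C_\delta\lambda^5 .
\]
By Lemmas \ref{lem:R} and \ref{lem:S}(2), $\norm{SLh-h}_\X\le C_\delta\lambda^5$. Since $w_0=SF(w_0)$, it follows that
\[
\norm{w^*-SF(w^*)-(X,0,\vartheta)}_\X\le C\delta\lambda^{3+\alpha}+C_\delta\lambda^5 .
\]
By \eqref{eqn:slow}, $\norm{w-SF(w)-(X,0,\vartheta)}_\X\le C\lambda^5$. As $\alpha<2$, Lemma \ref{lem:solve} yields, for small $\lambda$,
\begin{equation}\label{eqn:error}
\norm{w-w^*}_\X\le C\delta\lambda^{3+\alpha}.
\end{equation}
This implies \eqref{eqn:near}.

\emph{Step 3: the means.} We work at $t=t_0$, with $l=2$ for the $\xi$ component and $l=0$ for the $\theta$ component. By \eqref{eqn:error}, $\mathfrak n(w)+\mathfrak n(w^*)$ is at most $C(X+\delta X^{3/2})$ for $\rho\le1$, and at most $C\lambda^2\rho$ for $\rho\ge1$. By \eqref{eqn:lip}, \eqref{eqn:Lambda} and \eqref{eqn:mean}, replacing $w$ by $w^*$ changes the mean by at most
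\[
C\delta\lambda^{3+\alpha}\Big(\int_0^1\Lambda(X)\rho^{2-l}d\rho+\lambda^4\int_1^\infty\rho^{-4}d\rho\Big)\le C\delta^2\lambda^{6-l+\alpha}.
\]

Now insert \eqref{eqn:Fxi} and \eqref{eqn:Ftheta} into \eqref{eqn:mean}. The error terms contribute
\[
O\big(\delta^2\lambda^{6-l+\alpha}+C_\delta\lambda^{8-l}|\log\lambda|\big).
\]
In the other terms, replace $(1+\rho^2)^{-8}$ by $1$. Since $|F_\xi^0(U^\lambda)|\le C_\delta X_1^3$ and $|F^0_\theta(U^\lambda)|\le C_\delta X_1^4$, this also costs $O(C_\delta\lambda^{8-l}|\log\lambda|)$. The integrals of $F^0(U^\lambda)$ now vanish by \eqref{eqn:cancel}. The remaining integrals are derivatives of \eqref{eqn:Phi}. Thus
\[
\m_2F_\xi(w)=-c_2\delta\frac{\partial\Phi}{\partial(\lambda^2)}+O(\delta^2\lambda^{4+\alpha}),\qquad\m_0F_\theta(w)=-c_0\delta\frac{\partial\Phi}{\partial\vartheta}+O(\delta^2\lambda^{6+\alpha}).
\]
The two derivatives equal $\frac12\lambda^{4+\alpha}((6+\alpha)\cos\phi-\beta\sin\phi)$ and $\lambda^{6+\alpha}\sin\phi$. This proves \eqref{eqn:A} and \eqref{eqn:B}.
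\end{proof}

\section{A spiralling solution and the proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Solving the reduced equations}
Use as unknowns $\phi$ and $Z=e^{-(6+\alpha)\vartheta/\beta}$, so that $\lambda^{6+\alpha}=e^{(6+\alpha)\phi/\beta}/Z$. Put $\gamma=(2+\alpha)/(6+\alpha)<1$. For a constant $C_0$ chosen below and a large $T$, let $\mathcal K$ be the set of Lipschitz pairs $(Z,\phi)$ on $[0,\infty)$ with
\[
Z(0)=T,\quad\delta/C_0\le Z'\le C_0\delta,\quad|\phi-\phi_*|\le\phi_*/2,\quad|\phi'|\le(T+\delta t)^{-\gamma}.
\]
We extend them by constants to $t<0$. The set $\mathcal K$ is convex, and it is compact for locally uniform convergence.

On $\mathcal K$, the function $\lambda^{6+\alpha}$ is comparable to $(T+\delta\max(t,0))^{-1}$. Hence
\[
|P'(t)|\le C\lambda(t)^{4+\alpha}\le C(1+|t-t_0|)\lambda(t_0)^{4+\alpha}.
\]
Since $\alpha>1$, the hypotheses of Lemma \ref{lem:force} hold at every $t_0$ when $T$ is large. The equations \eqref{eqn:reduced} become
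\[
Z'=f_1,\qquad\phi'=f_2\,(\phi-\phi_*+f_3),
\]
where
\[
f_1=-\frac{6+\alpha}\beta Z\mathcal B,\qquad f_2=\frac{c\beta\delta}2\lambda^{2+\alpha}\,\frac{\sin(\phi-\phi_*)}{\phi-\phi_*},
\]
and $f_3$ is defined by $\beta\mathcal A/(2\lambda^2)-\mathcal B=f_2\,(\phi-\phi_*+f_3)$.

On $\mathcal K$, $\sin\phi$ has a positive lower bound. By \eqref{eqn:B}, $\delta/C_0\le f_1\le C_0\delta$ for a constant $C_0$ depending only on $\omega$; this fixes $C_0$. By \eqref{eqn:A} and \eqref{eqn:B}, $|f_3|\le C\delta$. The function $f_2$ is comparable to $\delta(T+\delta t)^{-\gamma}$, which is not integrable. Define
\[
\tilde Z(t)=T+\int_0^tf_1,\qquad\tilde\phi(t)=\phi_*-\int_t^\infty f_2(\tau)f_3(\tau)\,e^{-\int_t^\tau f_2}\,d\tau .
\]
Then $|\tilde\phi-\phi_*|\le C\delta$ and $\tilde\phi'=f_2(\tilde\phi-\phi_*+f_3)$. So $(\tilde Z,\tilde\phi)\in\mathcal K$ for small $\delta$.

The map $(Z,\phi)\mapsto(\tilde Z,\tilde\phi)$ is continuous. Indeed, the functions $P$ are uniformly Lipschitz, so convergence in $\mathcal K$ implies uniform convergence of $P/\cosh(t/2)$. By Lemma \ref{lem:solve}, $w_P$ then converges in $\X$, and so the $f_j$ converge locally uniformly. The tails of the integral defining $\tilde\phi$ are uniformly small.

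The Schauder--Tychonoff theorem gives a fixed point. It solves \eqref{eqn:reduced}, and as $t\to\infty$,
\begin{equation}\label{eqn:wind}
\lambda(t)\to0,\qquad\vartheta(t)=-\frac\beta{6+\alpha}\log Z(t)\to-\infty,\qquad\vartheta'(t)\to0 .
\end{equation}
Let $w=w_P$ be the corresponding function.

\subsection{Removing the truncations}
Estimate \eqref{eqn:near} holds for every $t_0$. So $|\xi|\le1$ where $d>\eta|x|$, and the truncation of $G'$ is inactive. The last term in \eqref{eqn:LS} is bounded. By \eqref{eqn:G}, on the whole quadrant we have
\[
(\D_2-8)^2\xi=O\big(\delta^{-2}(r/d)^4\big),\qquad(\D_1-8)^2\zeta=-\omega^2\zeta+O\big((r/d)^4\big),
\]
and $\triangle^2\theta=O(d^{-4})$.

Lemma \ref{lem:R} with $p=0$ and $q=-2,0$ gives $|J\xi|\le C\delta^{-2}$. For small $\omega$, the operator $\omega^2R_1^2$ is a contraction both on $\X$ and on bounded functions. Iterating the second equation therefore gives $|J\zeta|\le C$.

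For $\theta$, rescale an annulus around $|x|=e^{-t_0}$ in $\Real^{20}$ to unit size. There $\theta-\vartheta(t_0)=O(d^{-3})$. Since $\{d=0\}$ has codimension $10$, the equation for $\theta$ holds in distributions across this set. So $\theta-\vartheta(t_0)$ is the biharmonic potential of an $O(d^{-4})$ function, plus a biharmonic function with bounded $L^1$ norm. We have $\int|x-x'|^{-16-j}d(x')^{-4}dx'\le Cd(x)^{-j}$ for $j=1,2,3$, and hence $|J'\theta|\le C$.

Thus $w$ is moderate, and it solves \eqref{eqn:EL} for $t>1$. After a dilation, $u=u_w$ is a biharmonic map on $B\setminus\{d=0\}$. It satisfies $|\nabla^ju|\le Cd^{-j}$ for $j\le3$, and
\begin{equation}\label{eqn:normal}
\triangle^2u=189\Big(\frac y{r^5},\ \frac y{r^5},\ \frac z{s^5},\ 0,\dots,0\Big)+O(\varepsilon C_\delta d^{-4}).
\end{equation}
By a cutoff argument, $u\in W^{2,2}(B)$, and its distributional bilaplacian is the function in \eqref{eqn:normal}. For $m>20$, we extend $u$ to be independent of the extra variables.

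\subsection{Minimality}
Let $v\in W^{2,2}(B,N)$ with $V=v-u\in W_0^{2,2}$. Let $V_1,\dots,V_4$ be the first four blocks of $V$, in the order used to define $\Psi$. We claim that pointwise
\begin{equation}\label{eqn:calib}
2\triangle^2u\cdot V\ge-\frac{189(|V_1|^2+|V_2|^2)+192|V_4|^2}{r^4}-\frac{189|V_3|^2}{s^4}-\frac{C\delta|V|^2}{d^4}.
\end{equation}

Join $\Psi^{-1}(u(x))$ to $\Psi^{-1}(v(x))$ by a shortest geodesic in $M$. Its length is at most $C|V|$. For a function $f$ on $M$, let $[f]$ be its first order Taylor remainder along this geodesic, and let $\tilde f$ be its value at the endpoint. Since $\triangle^2u$ is normal to $N$, we have $\triangle^2u\cdot V=\triangle^2u\cdot[\Psi]$. As $|[\Psi]|\le C|V|^2$, the error in \eqref{eqn:normal} fits into the last term of \eqref{eqn:calib}.

For the main term, with $f_0,f_1$ the radii in the definition of $\Psi$,
\[
2b\cdot[b]=-|V_3|^2,\qquad2a_j\cdot[f_ja_j]=2[f_j]-\tilde f_j|\tilde a_j-a_j|^2\ge2[f_j]-|V_{j+1}|^2/f_j .
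\]
At $u(x)$, the quantities $f_j-1$, $h$ and $\varepsilon\nabla_wW_j$ are $O(\varepsilon C_\delta)$. The functions $G$ and $W_1$ are convex, and the Hessian of $\Gamma-G$ is $O(\delta)$. Therefore
\[
189[f_0]\ge-96|\tilde h-h|^2-C\delta|V|^2,\qquad[f_1]\ge-C\delta|V|^2 .
\]
Finally, $|\tilde h-h|\le|V_4|+|h||Y(\tilde b)-Y(b)|\le|V_4|+C\delta|V|$. This proves \eqref{eqn:calib}.

The Rellich inequality in $\Real^{10}$ states that $\int|\triangle_yf|^2\ge225\int|f|^2/|y|^4$ for $f\in W^{2,2}(\Real^{10})$. By Plancherel's theorem, $\int|\triangle f|^2\ge\int|\triangle_yf|^2$ on $\Real^m$. The same holds with $z$ in place of $y$. By density, these inequalities also justify $\int\triangle u\cdot\triangle V=\int\triangle^2u\cdot V$. Applying them to each block of $V$, we obtain
\[
E(v)-E(u)=\int|\triangle V|^2+2\int\triangle^2u\cdot V\ge\Big(1-\frac{192}{225}-C\delta\Big)\int|\triangle V|^2 .
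\]
For small $\delta$, this shows that $u$ is the unique minimizer for its boundary data.

\subsection{The circle of tangent maps}
Let $t_j\to\infty$ be such that $\vartheta(t_j)\to\vartheta_\infty$ modulo $2\pi/\varepsilon$. By \eqref{eqn:near} and \eqref{eqn:wind}, the maps $u_w(e^{-t_j}\cdot)$ converge to $u_{(0,\zeta_0,\vartheta_\infty)}$ in $C^3_{loc}(\{d>0\})$. By dominated convergence, they also converge in $W^{2,2}_{loc}$.

Since $\vartheta$ is continuous and tends to $-\infty$, every $\vartheta_\infty$ occurs. The last component of the limit is the constant $e^{i\varepsilon\vartheta_\infty}$, so different values modulo $2\pi/\varepsilon$ give different maps. Every sequence $t_j\to\infty$ has a subsequence of this kind. Hence the tangent maps of $u$ at $0$ form exactly a circle, and Theorem \ref{thm:main} is proved.

\end{document}
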